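\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the distributional equation\\ for killed exponential functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given independent L\'evy processes $\xi$ and $\eta$ and an independent exponential time $\tau$ of rate $q\geq0$, Behme, Lindner and Reker derived an integral equation for the law of $\int_0^\tau \re^{-\xi_{s-}}\,\dx\eta_s$ that needs no moment or regularity assumptions. We prove their theorem in full generality from It\^o's formula and Taylor's formula. We test with functions that are constant near $-\infty$ and near $+\infty$, so that no integration constant has to be removed by asymptotic analysis. All integrability questions are settled by one estimate, which holds because the jumps act monotonically. Neither Schwartz distributions nor the theory of Markov semigroups is used.
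\end{abstract}

\section{Introduction}

Let $\xi$ and $\eta$ be independent real-valued L\'evy processes, and let $\tau$ be an exponential random variable of rate $q>0$, independent of $(\xi,\eta)$. Stopping
\[
Z_t:=\int_0^t\re^{-\xi_{s-}}\,\dx\eta_s,\qquad t\geq0,
\]
at time $\tau$ gives the \emph{killed exponential functional} $V_{q,\xi,\eta}:=Z_\tau$. For $q=0$ one puts $V_{0,\xi,\eta}:=\lim_{t\to\infty}Z_t$, provided that a finite limit exists almost surely. The law $\mu$ of $V_{q,\xi,\eta}$ is seldom explicit, so it is often studied through equations that it solves.

\medskip
For $\eta_t=t$ and $q=0$, such an equation goes back to Carmona, Petit and Yor~\cite{CPY}. Killing was added in~\cite{PRS} for subordinators $\xi$, while~\cite{B15} treats subordinators $\eta$ without killing. Kuznetsov, Pardo and Savov~\cite{KPS} introduced a method based on Schwartz distributions for $q=0$ and finite first moments. Behme, Lindner and Reker corrected and extended this method. Their main result~\cite[Thm.~5.3]{BLR}, restated as Theorem~\ref{main} below, holds for all $q\geq0$ without moment conditions. Their proof has four parts.
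\begin{itemize}
\item[(a)] The law $\mu$ is invariant for a Markov process whose generator $\cA$ is defined on $C_c^\infty(\RR)$, so that $\int\cA f\,\dx\mu=0$ on this space. This rests on~\cite{BLRR}, on the Feller theory in~\cite{BL}, and on~\cite[Thm.~3.2]{BLR}.
\item[(b)] The integral $\int\cA f\,\dx\mu$ is rewritten as $\int f''\,\dx G$. Local finiteness of $G$ and the use of Fubini's theorem are checked in separate cases, according to the signs and sizes of the state and the jump~\cite[Lemmas~5.1, 5.2, 6.1, 6.2]{BLR}.
\item[(c)] The equation $G''=0$ gives $G(\dx z)=(C_1z+C_2)\,\dx z$~\cite[Lemma~6.3]{BLR}.
\item[(d)] To obtain $C_1=0$, the average $(\ln t)^{-1}\int_1^tz^{-2}\,G(\dx z)$ is shown to tend to zero, by estimating each of the six terms of $G$ at infinity~\cite[Lemma~6.4]{BLR}.
\end{itemize}
Behme and Oechsler~\cite{BO} later extended the distributional method to general L\'evy-type operators, taking the identity in (a) as the starting point. In that generality the identity does not force $C_1=0$; see Example~\ref{ex-cauchy}. Knopova, Mokanu and Schilling~\cite{KMS} recently gave a more direct Fourier derivation for equations with additive L\'evy noise of finite mean, a setting without multiplicative noise or killing. We know of no earlier proof of Theorem~\ref{main} that is simpler than the one in~\cite{BLR}.

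\medskip
The proof given here rests on two observations. The first is that only $f'$, and not $f$ itself, needs to have compact support. Then $f''$ can be any compactly supported continuous function of integral zero, so $G$ is at once a multiple of Lebesgue measure. This removes (c) and (d). The second is that the jump maps $x\mapsto x+y$ and $x\mapsto x+xy$, $y\geq-1$, are nondecreasing. A jump across a level $z$ therefore overshoots $z$ by no more than the same jump started at $z$. This replaces the case analysis in (b). It also shows that $\cA f$ is bounded, so that It\^o's formula can take the place of (a).

\medskip
The Taylor expansion and the integration by parts in (b) are kept from~\cite{KPS,BLR}. The time reversal that makes It\^o's formula applicable is classical; see~\cite{CPY} and, for equations on a finite horizon, \cite{V}. Testing with smoothed step functions is a version of the level crossing method for queues and piecewise deterministic processes~\cite{BP,BoL}, and the kernel $\kappa$ below is the jump term of the Meyer--Tanaka formula~\cite[Ch.~IV]{P}.

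\medskip
Section~\ref{s2} fixes notation and recalls the stochastic calculus that is needed. The theorem and two special cases are stated in Section~\ref{s3} and proved in Section~\ref{s4}. Section~\ref{s5} contains two examples on the integration constants.

\section{Preliminaries}\label{s2}

The characteristic triplet $(\sigma_L^2,\nu_L,\gamma_L)$ of a L\'evy process $L$ is taken with respect to the truncation $\I_{\{|y|\leq1\}}$. The L\'evy process
\[
U_t:=-\xi_t+\tfrac12\sigma_\xi^2t+\sum_{0<s\leq t}\big(\re^{-\Delta\xi_s}-1+\Delta\xi_s\big)
\]
is independent of $\eta$, has jumps greater than $-1$, and satisfies $\dx\re^{-\xi_t}=\re^{-\xi_{t-}}\,\dx U_t$. Subtracting an independent Poisson process of rate $q$ from $U$ gives a L\'evy process $\tU$ with
\begin{equation}\label{triplet}
(\sigma_{\tU}^2,\nu_{\tU},\gamma_{\tU})=(\sigma_U^2,\ \nu_U+q\delta_{-1},\ \gamma_U-q).
\end{equation}
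Both $\nu_U$ and $\nu_{\tU}$ are thus carried by $[-1,\infty)$.

\medskip
We write $(g\ast\mu)(z)=\int g(z-x)\,\mu(\dx x)$. The symbol $\int_{0+}^z$ means $\int_{(0,z]}$ for $z\geq0$ and $-\int_{(z,0]}$ for $z<0$. A locally finite signed measure is a difference of two locally finite measures, considered on bounded Borel sets. It is determined by the integrals of the functions in $C_c^1(\RR)$. Our test functions form the class
\[
\cD:=\{f\in C^2(\RR): f'\text{ has compact support}\}.
\]
Every $f\in\cD$ is bounded, but $f(-\infty)$ and $f(+\infty)$ may differ. Put $c_\eta(x):=1$ and $c_U(x):=c_{\tU}(x):=x$. For $L\in\{\eta,U,\tU\}$ and $f\in\cD$ define
\begin{align}
\cA_Lf(x):={}&\gamma_Lc_L(x)f'(x)+\tfrac12\sigma_L^2c_L(x)^2f''(x)\nonumber\\
&+\int_\RR\Big(f\big(x+c_L(x)y\big)-f(x)-c_L(x)yf'(x)\I_{\{|y|\leq1\}}\Big)\,\nu_L(\dx y).\label{def-A}
\end{align}
This is a pointwise definition, and no statement about the domain of a generator is involved. By~\eqref{triplet},
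\begin{equation}\label{killing}
\cA_{\tU}f(x)=\cA_Uf(x)+q\big(f(0)-f(x)\big).
\end{equation}

We need two standard facts about the generalised Ornstein--Uhlenbeck process $X_t:=\re^{-\xi_t}\int_0^t\re^{\xi_{s-}}\,\dx\eta_s$. Both use that independent L\'evy processes have no common jumps and have independent Brownian parts, so that $[\re^{\pm\xi},\eta]=0$.

First, the product rule gives $\dx X_t=X_{t-}\,\dx U_t+\dx\eta_t$. By It\^o's formula~\cite[Thm.~4.4.7]{A}, for every $f\in\cD$,
\begin{equation}\label{ito}
f(X_t)-f(0)-\int_0^t(\cA_\eta f+\cA_Uf)(X_s)\,\dx s,\quad t\geq0,\quad\text{is a local martingale.}
\end{equation}

Second,
\begin{equation}\label{reversal}
X_t\overset{d}{=}Z_t\qquad\text{for each fixed }t\geq0.
\end{equation}
Indeed, let $t_k=kt/n$. Reversing the order of the $n$ i.i.d.\ increments of $(\xi,\eta)$ along this grid gives
\[
\sum_{k=1}^n\re^{-\xi_{t_{k-1}}}(\eta_{t_k}-\eta_{t_{k-1}})\overset{d}{=}\re^{-\xi_t}\sum_{k=1}^n\re^{\xi_{t_k}}(\eta_{t_k}-\eta_{t_{k-1}}).
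\]
As $n\to\infty$, the two sides converge in probability to $Z_t$ and to $X_t+\re^{-\xi_t}[\re^\xi,\eta]_t=X_t$, respectively~\cite[Thms.~II.21, II.23]{P}.

\section{The Distributional Equation and Two Special Cases}\label{s3}

For a measure $\nu$ on $\RR$, define the signed tail and the integrated tail by
\[
B[\nu](w):=\begin{cases}\nu((w,\infty)),&w>0,\\0,&w=0,\\-\nu((-\infty,w)),&w<0,\end{cases}
\qquad
S[\nu](w):=\begin{cases}\int(y-w)^+\,\nu(\dx y),&w>0,\\0,&w=0,\\\int(w-y)^+\,\nu(\dx y),&w<0.\end{cases}
\]
We apply $B$ to the big jumps and $S$ to the small jumps:
\begin{align*}
B_\eta(z)&:=B\big[\nu_\eta|_{\RR\setminus[-1,1]}\big](z),&
S_\eta(z)&:=S\big[\nu_\eta|_{[-1,1]}\big](z),\\
B_{\tU}(z)&:=B\big[\nu_{\tU}|_{\RR\setminus[-1,1]}\big](z-1),&
S_{\tU}(z)&:=S\big[\nu_{\tU}|_{[-1,1]}\big](z-1).
\end{align*}
Since $\nu_{\tU}$ is carried by $[-1,\infty)$,
\begin{equation}\label{vanish}
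B_{\tU}=0\ \text{ on }(-\infty,1]\qquad\text{and}\qquad S_{\tU}=0\ \text{ on }(-\infty,0].
\end{equation}
These are the four functions of~\cite[Lemma~5.1]{BLR}, extended by zero to $\RR$. The integrands $|x|S_{\tU}(z/x)$ and $B_{\tU}(z/x)$, and their variants below, are given the value $0$ at $x=0$. For $z\neq0$ this is their limit as $x\to0$.

\begin{theorem}[{\cite[Thm.~5.3]{BLR}}]\label{main}
Suppose that $\xi$ and $\eta$ are independent L\'evy processes and that $q\geq0$. If $q=0$, suppose also that $Z_t$ has a finite limit almost surely. Then the law $\mu$ of $V_{q,\xi,\eta}$ satisfies, for some $K\in\RR$,
\begin{align}
K\,\dx z={}&\Big(\frac12\sigma_\eta^2+\frac12z^2\sigma_{\tU}^2\Big)\mu(\dx z)+(S_\eta\ast\mu)(z)\,\dx z\nonumber\\
&+\Big(\I_{\{z>0\}}\int_0^\infty xS_{\tU}(\tfrac zx)\,\mu(\dx x)+\I_{\{z<0\}}\int_{-\infty}^0|x|S_{\tU}(\tfrac zx)\,\mu(\dx x)\Big)\dx z\nonumber\\
&-\int_{0+}^z\big(\gamma_\eta+x\gamma_{\tU}\big)\,\mu(\dx x)\,\dx z-\int_{0+}^z(B_\eta\ast\mu)(x)\,\dx x\,\dx z\nonumber\\
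&-\int_{0+}^z\int_{0+}^tB_{\tU}(\tfrac tx)\,\mu(\dx x)\,\dx t\,\dx z,\label{eq-mu}
\end{align}
and each term on the right is a locally finite signed measure.
\end{theorem}

The assumption in~\cite{BLR} that $\eta$ is not the zero process is not needed. To prove the theorem, we show that $\cA_\eta f+\cA_{\tU}f$ has $\mu$-integral zero for all $f\in\cD$, and that this integral equals $\int f''\,\dx G$, where $G$ is the right-hand side of~\eqref{eq-mu}. In the second step, small jumps are expanded to second order and big jumps to first order. Expanding all jumps to the same order, when this is possible, gives the following two results, which are Corollaries~5.6(i) and~5.7 of~\cite{BLR}. Each of them needs further estimates at infinity there, and none here.

\begin{corollary}[Finite First Moments]\label{cor-fm}
In the setting of Theorem~\ref{main}, let $\eta_1$ and $\tU_1$ be integrable. Then~\eqref{eq-mu} remains true, for some $K\in\RR$, if the terms containing $B_\eta$ and $B_{\tU}$ are deleted and $\gamma_\eta$, $\gamma_{\tU}$, $S_\eta$, $S_{\tU}$ are replaced by $\EE\eta_1$, $\EE\tU_1$, $S[\nu_\eta]$, $S[\nu_{\tU}](\,\cdot-1)$, respectively.
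\end{corollary}

\begin{corollary}[Finite Variation]\label{cor-fv}
In the setting of Theorem~\ref{main}, let $\eta$ and $\tU$ have finite variation, with drifts $\gamma_L^0=\gamma_L-\int_{[-1,1]}y\,\nu_L(\dx y)$. Then
\begin{equation}\label{eq-fv}
0=\big(\gamma_\eta^0+z\gamma_{\tU}^0\big)\mu(\dx z)+\Big((B[\nu_\eta]\ast\mu)(z)+\int_\RR\sgn(x)\,B[\nu_{\tU}](\tfrac zx-1)\,\mu(\dx x)\Big)\dx z.
\end{equation}
\end{corollary}

\section{Proofs for Section~\ref{s3}}\label{s4}

For a jump from $a$ to $b$ and a level $z$, define the signed crossing indicator and the overshoot by
\[
\chi(a,b;z):=\I_{\{a<z<b\}}-\I_{\{b<z<a\}},\qquad\kappa(a,b;z):=(b-z)\,\chi(a,b;z)\geq0.
\]
Taylor's formulas of first and second order then read
\begin{align}
f(b)-f(a)&=\int_\RR f'(z)\,\chi(a,b;z)\,\dx z,\label{taylor1}\\
f(b)-f(a)-(b-a)f'(a)&=\int_\RR f''(z)\,\kappa(a,b;z)\,\dx z.\label{taylor2}
\end{align}
The following estimate is the only one we need. Its bounds do not depend on the starting point $x$, although the jump size $xy$ does.

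\begin{lemma}\label{lem-jump}
Let $T(x)=x+y$ with $y\in\RR$, or $T(x)=x+xy$ with $y\geq-1$. Then, for all $x\in\RR$ and $R\geq1$,
\[
\int_{-R}^R|\chi(x,T(x);z)|\,\dx z\leq R\min\{|y|,2\},\qquad
\int_{-R}^R\kappa(x,T(x);z)\,\dx z\leq R^2|y|\min\{|y|,2\}.
\]
\end{lemma}

\begin{proof}
The map $T$ is nondecreasing. Hence $x<z<T(x)$ implies $z<T(x)\leq T(z)$, and $T(x)<z<x$ implies $T(z)\leq T(x)<z$. Every $z\in[-R,R]$ with $\chi(x,T(x);z)\neq0$ therefore satisfies
\[
\kappa(x,T(x);z)=|T(x)-z|\leq|T(z)-z|\leq R|y|.
\]
These points $z$ all lie on the same side of $T(x)$, so they form a set of length at most $\min\{R|y|,2R\}$. Both bounds follow.
\end{proof}

\begin{lemma}\label{lem-balance}
For $f\in\cD$, the functions $\cA_\eta f$, $\cA_Uf$ and $\cA_{\tU}f$ are bounded and continuous. Under the assumptions of Theorem~\ref{main},
\begin{equation}\label{balance}
\int_\RR\big(\cA_\eta f+\cA_{\tU}f\big)\,\dx\mu=0.
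\end{equation}
\end{lemma}

\begin{proof}
The first two terms in~\eqref{def-A} are continuous with compact support. By~\eqref{taylor1}, \eqref{taylor2} and Lemma~\ref{lem-jump}, the integrand in~\eqref{def-A} is bounded in modulus by $C\min\{y^2,1\}$, with $C$ independent of $x$. Dominated convergence gives the first claim.

Put $h:=\cA_\eta f+\cA_Uf$. The local martingale in~\eqref{ito} is bounded on bounded time intervals, so it has mean zero. With~\eqref{reversal}, this gives
\begin{equation}\label{dynkin}
\EE f(Z_t)-f(0)=\int_0^t\EE h(Z_s)\,\dx s,\qquad t\geq0.
\end{equation}
If $q>0$, integrate~\eqref{dynkin} against the law $q\re^{-qt}\,\dx t$ of $\tau$ to get
\[
\int f\,\dx\mu-f(0)=\int_0^\infty\re^{-qs}\,\EE h(Z_s)\,\dx s=\frac1q\int h\,\dx\mu.
\]
If $q=0$, then $\EE h(Z_s)\to\int h\,\dx\mu$ as $s\to\infty$, and this limit is zero because the left-hand side of~\eqref{dynkin} is bounded. In both cases $\int h\,\dx\mu=q\int(f-f(0))\,\dx\mu$, which is~\eqref{balance} by~\eqref{killing}.
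\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
With sums running over $L\in\{\eta,\tU\}$, set
\begin{align*}
g_1(z)&:=\sum_L\int_\RR\int_{|y|\leq1}\kappa\big(x,x+c_L(x)y;z\big)\,\nu_L(\dx y)\,\mu(\dx x),\\
g_2(z)&:=\sum_L\int_\RR\int_{|y|>1}\chi\big(x,x+c_L(x)y;z\big)\,\nu_L(\dx y)\,\mu(\dx x).
\end{align*}
By Lemma~\ref{lem-jump}, both kernels are absolutely integrable with respect to $\dx z\,\nu_L(\dx y)\,\mu(\dx x)$ over $|z|\leq R$ and the indicated ranges of $x$ and $y$, for every $R\geq1$. Hence
\begin{align*}
G_1(\dx z)&:=\tfrac12\big(\sigma_\eta^2+z^2\sigma_{\tU}^2\big)\mu(\dx z)+g_1(z)\,\dx z,\\
G_2(\dx z)&:=\big(\gamma_\eta+z\gamma_{\tU}\big)\mu(\dx z)+g_2(z)\,\dx z,\\
G(\dx z)&:=G_1(\dx z)-\Big(\int_{0+}^zG_2(\dx x)\Big)\dx z
\end{align*}
are locally finite, term by term.

The measure $G$ is the right-hand side of~\eqref{eq-mu}. Indeed, for $c\neq0$ and $w=(z-x)/c$ we have $\chi(x,x+cy;z)=\sgn(c)\chi(0,y;w)$ and $\kappa(x,x+cy;z)=|c|\kappa(0,y;w)$. Their integrals against a measure $\nu(\dx y)$ are $\sgn(c)B[\nu](w)$ and $|c|S[\nu](w)$, by the definition of $B$ and $S$. For $c=0$ both kernels vanish. Taking $c=1$ and $c=x$ gives
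\begin{align*}
g_1(z)&=(S_\eta\ast\mu)(z)+\int_\RR|x|\,S_{\tU}(\tfrac zx)\,\mu(\dx x),\\
g_2(z)&=(B_\eta\ast\mu)(z)+\int_\RR\sgn(x)\,B_{\tU}(\tfrac zx)\,\mu(\dx x).
\end{align*}
By~\eqref{vanish}, only those $x$ with the sign of $z$ contribute to the first integral, which is thus the bracket in the second line of~\eqref{eq-mu}. Only those $x$ strictly between $0$ and $z$ contribute to the second integral, which thus equals $\int_{0+}^zB_{\tU}(\frac zx)\,\mu(\dx x)$.

Now let $f\in\cD$. In~\eqref{balance}, apply~\eqref{taylor2} to the jumps with $|y|\leq1$ and~\eqref{taylor1} to those with $|y|>1$. As $f'$ has compact support, Fubini's theorem applies by the integrability noted above, and integration by parts produces no boundary terms. We obtain
\[
0=\int f''\,\dx G_1+\int f'\,\dx G_2=\int f''\,\dx G.
\]
If $\varphi\in C_c(\RR)$ and $\int\varphi(z)\,\dx z=0$, then $x\mapsto\int_{-\infty}^x\varphi(z)\,\dx z$ has compact support. So $\varphi=f''$ for some $f\in\cD$, and $\int\varphi\,\dx G=0$. Finally, fix $\varphi_0\in C_c(\RR)$ with $\int\varphi_0(z)\,\dx z=1$ and put $K:=\int\varphi_0\,\dx G$. For any $\psi\in C_c(\RR)$, the choice $\varphi=\psi-\varphi_0\int\psi(z)\,\dx z$ gives $\int\psi\,\dx G=K\int\psi(z)\,\dx z$. Thus $G(\dx z)=K\,\dx z$.
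\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-fm}]
Here $\int|y|\min\{|y|,2\}\,\nu_L(\dx y)<\infty$ for $L\in\{\eta,\tU\}$. In~\eqref{def-A} we may therefore replace the indicator by $1$ and $\gamma_L$ by $\EE L_1$. The preceding proof now applies with $g_2=0$ and with $y$ ranging over $\RR$ in $g_1$. The required integrability follows from the second bound in Lemma~\ref{lem-jump}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-fv}]
Here $\sigma_L^2=0$ and $\int\min\{|y|,2\}\,\nu_L(\dx y)<\infty$ for $L\in\{\eta,\tU\}$. In~\eqref{def-A} we may replace the indicator by $0$ and $\gamma_L$ by $\gamma_L^0$. Define $G_2$ with these drifts and with $y$ ranging over $\RR$ in $g_2$. It is the right-hand side of~\eqref{eq-fv}, and it is locally finite by the first bound in Lemma~\ref{lem-jump}. Applying~\eqref{taylor1} to all jumps in~\eqref{balance} gives $\int f'\,\dx G_2=0$ for $f\in\cD$. Since $f'$ ranges over all of $C_c^1(\RR)$, it follows that $G_2=0$.
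\end{proof}

\section{Examples}\label{s5}

The first example shows what is lost by testing only with compactly supported functions.

\begin{example}\label{ex-cauchy}
Consider the L\'evy-type operator $\cA f(x)=(1+x^2)f'(x)$ and the standard Cauchy law $m$. For $f\in\cD$,
\[
\int\cA f\,\dx m=\frac{f(+\infty)-f(-\infty)}{\pi}.
\]
This vanishes on $C_c^\infty(\RR)$, but not on $\cD$. The analogues of the measures above are $G_1=0$, $G_2(\dx z)=\pi^{-1}\dx z$ and $G(\dx z)=-\pi^{-1}z\,\dx z$, so that $C_1\neq0$. The underlying flow carries mass out through $+\infty$ and back in through $-\infty$. A proof of Theorem~\ref{main} that starts from $C_c^\infty(\RR)$ has to exclude such a flux by a further argument, whereas Lemma~\ref{lem-balance} excludes it from the outset.
\end{example}

The remaining constant $K$ need not vanish.

\begin{example}
Let $q>0$, $\xi\equiv0$, and let $\eta$ be a standard Brownian motion. Then $\mu$ has the Laplace density $\frac a2\re^{-a|z|}$ with $a=\sqrt{2q}$. Further, $\gamma_{\tU}=-q$ and $S_{\tU}(w)=qw\I_{(0,1)}(w)$. At $z>0$, the right-hand side of~\eqref{eq-mu} has density
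\[
\frac a4\re^{-az}+q\int_0^\infty\min\{x,z\}\,\mu(\dx x)=\frac a4\re^{-az}+\frac q{2a}\big(1-\re^{-az}\big)=\frac a4.
\]
The case $z<0$ is symmetric, so~\eqref{eq-mu} holds with $K=\sqrt{q/8}$.
\end{example}

\end{document}
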